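# The iHopf realization of iquantum groups from a character and a projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lu, Pan, Ruan and Wang proved that the iHopf algebra of a quantum Borel algebra is a quasi-split universal iquantum group. We give a short proof for all symmetrizable Kac–Moody types. The isomorphism comes from an ordinary character, which exists for a parity reason, and its inverse is a coordinate projection. The projection yields the integral version. It also reduces their theorem on braid symmetries, previously proved by long computations in three cases, to a comparison of degrees.

## 1. Statements

### Notation

Let $(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with root lattice $Q$, positive cone $Q_+$ and form $(\alpha_i,\alpha_j)=d_ic_{ij}$. Let $\tau$ be an involution of $I$, possibly trivial, that preserves the form. Put
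$$\mathbb F=\mathbb Q(v^{1/2}),\qquad \mathcal Z=\mathbb Z[v^{\pm1/2}],\qquad v_i=v^{d_i},\qquad z_i=v_i-v_i^{-1}.$$

Let ${}'\mathbf f$ be the free $\mathbb F$-algebra on generators $\vartheta_i$ of weight $\alpha_i$. Let $\mathbf f$ be its quotient by the Serre elements
$$u_{ij}=\sum_{m+n=1-c_{ij}}(-1)^m\vartheta_i^{(m)}\vartheta_j\vartheta_i^{(n)}\quad(i\ne j),\qquad \vartheta_i^{(m)}=\vartheta_i^m/[m]^!_{v_i}.$$
The Borel Hopf algebra is $H=\bigoplus_{\lambda\in Q_+,\,\mu\in Q}\mathbf f_\lambda h_\mu$. The $h_\mu$ are grouplike of weight $0$, $h_\mu h_\nu=h_{\mu+\nu}$, $h_i=h_{\alpha_i}$, and
$$h_\mu\vartheta_i=v^{(\mu,\alpha_i)}\vartheta_ih_\mu,\qquad \Delta\vartheta_i=\vartheta_i\otimes1+h_i\otimes\vartheta_i .$$
We write $\Delta a=a_1\otimes a_2$. The standard symmetric Hopf pairing on $H$ satisfies $\varphi(a,bc)=\varphi(a_1,b)\varphi(a_2,c)$ and
$$\varphi(\vartheta_i,\vartheta_j)=\delta_{ij}z_i,\qquad \varphi(h_\mu,h_\nu)=v^{(\mu,\nu)}.$$
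Distinct weight spaces are orthogonal. Replacing $\mathbf f$ by ${}'\mathbf f$ gives a Hopf algebra ${}'H$, to which we pull back $\varphi$.

The Drinfeld double $U$ is generated by two homomorphic images $a\mapsto a^\pm$ of $H$. We write $E_i=\vartheta_i^+$, $K_\mu=h_\mu^+$, $F_i=\vartheta_i^-$, $K'_\mu=h_\mu^-$. The remaining relations are
$$\begin{gathered}[E_i,F_j]=\delta_{ij}z_i(K_i'-K_i),\qquad [K_i,K_j']=0,\\ K_iF_j=v^{-(\alpha_i,\alpha_j)}F_jK_i,\qquad K_i'E_j=v^{-(\alpha_i,\alpha_j)}E_jK_i'.\end{gathered}\tag{1}$$
In $U$, the weights of $E_i$ and $F_i$ are $\alpha_i$ and $-\alpha_i$. The universal iquantum group $U^\imath\subset U$ is generated by
$$B_i=F_i+E_{\tau i}K_i',\qquad \kappa_i^{\pm1}=(K_iK'_{\tau i})^{\pm1}.$$

The iHopf algebras $A=H^\imath_\tau$ and $D=(H\otimes H)^\imath$ are the spaces $H$ and $H\otimes H$ with the products
$$\begin{aligned}a*b&=\varphi(\tau b_2,a_1)\,a_2b_1,\\ (a\otimes b)*(c\otimes d)&=\varphi(a_1,d_2)\varphi(c_2,b_1)\,a_2c_1\otimes b_2d_1 .\end{aligned}$$
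Both products have the form $p(b_2,a_1)a_2b_1$ for a Hopf pairing $p$. They are associative, since either bracketing of $a*b*c$ gives $p(b_3,a_1)p(c_2,a_2)p(c_3,b_1)\,a_3b_2c_1$.

For a linear form $\chi$ on $H$, put $\xi_\chi(a)=\chi(a_2)\,\tau a_3\otimes a_1\in D$. Call $\chi$ *compatible* if
$$\chi(ab)=\chi(a_1)\varphi(\tau a_2,b_1)\chi(b_2)\quad\text{for all }a,b.\tag{2}$$

### The theorems

The following is the main theorem of [1] (Theorem B there).

**Theorem 1.**

**(a)** There is an algebra isomorphism $\Phi_\sharp:U\to D$ with $a^+\mapsto a\otimes1$ and $a^-\mapsto1\otimes a$.

**(b)** There is an algebra isomorphism $\Phi:A\to U^\imath$ with $\vartheta_i\mapsto B_i$ and $h_i\mapsto\kappa_{\tau i}$.

**(c)** There is a unique compatible $\chi$ with $\chi(1)=1$, $\chi(\vartheta_i)=0$ and $\chi(h_i)=\varphi(h_i,h_{\tau i})$. The map $\xi_\chi:A\to D$ equals $\Phi_\sharp\circ\Phi$, so it is an algebra embedding.

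**(d)** These maps restrict to integral forms over $\mathcal Z$, and to the versions in which the Cartan generators are not inverted. The restrictions of $\Phi_\sharp$ and $\Phi$ remain isomorphisms.

The statement in [1] does not specify the integral form. We treat the form generated by the $\vartheta_i$ in every type, and also the dual of Lusztig's divided power form in finite type.

The second result is Theorem C of [1]. Its notation is recalled in §4.

**Theorem 2.** Let $c_{i,\tau i}\in\{2,0,-1\}$, so that the relative reflection $r_i$ and the relative braid symmetry $\mathbf T_i$ are defined. Let $j\ne i,\tau i$, and define $y\in\mathbf f$ by $y^+=T_{r_i}(E_j)$. Then $\mathbf T_i(B_j)=\Phi(y)$.

### Earlier work and what is new

The proof of Theorem 1 in [1] first builds $\chi$ from the recursion (2). It then evaluates $\chi$ on each term of each Serre element by expanding iterated coproducts. Theorem 2 is proved there separately for the three values of $c_{i,\tau i}$, using root vector recursions and the explicit formulas of [3, 16]. The sequel [2] builds on both results.

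Earlier, Kolb and Yakimov [8] realized quasi-split coideal subalgebras by a star product, using Heisenberg doubles and projection techniques of Letzter (see also [6]). They develop star products for general Satake diagrams in [9]. Chen, Ruan and Zhu [4] prove a super analogue of Theorem 1. Xiong [15] studies the comodule algebras $H^\imath_\tau$ and the maps $\xi_\chi$ for general Hopf algebras, and refers to [1] for the Borel case.

The contribution here is the following route.

1. We construct an ordinary character $\eta$ of $A$ in place of $\chi$. Parity disposes of all Serre elements except one commutator. The map $\chi$ is a by-product.
2. We obtain one-line formulas for $\Phi$ and its inverse. The inverse gives injectivity, the integral statement and Theorem 2. No presentation or basis theorem for $U^\imath$ is used.
3. We prove the existence of $\mathbf T_i$ without case distinctions (§5). Thus Theorem 2 does not depend, even indirectly, on the computations of [3, 16].

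Some ingredients are borrowed. Passing from a comodule algebra with a character to a coideal subalgebra is standard; see [7]. The formal Hopf algebra identities in Steps 1 and 2 and in §3.1 reorganize identities of [1], in the spirit of the description of the double as a cocycle twist [5]. We claim no novelty for them. Our projection is a version of the Letzter map of [8, 9]. Treating the two summands of $B_j$ separately is an idea from [14, 16].

## 2. Proof of Theorem 1(a) and (b)

### Step 1. The double

For the moment write $a^+=a\otimes1$ and $a^-=1\otimes a$ in $D$. These are algebra maps $H\to D$, and
$$a^+b^-=R(a\otimes b):=\varphi(a_1,b_2)\,a_2\otimes b_1,\qquad b^-a^+=\varphi(a_2,b_1)\,a_1\otimes b_2 .$$
Hence
$$\varphi(a_1,b_2)\,b_1^-a_2^+=\varphi(a_2,b_1)\,a_1^+b_2^-,\tag{3}$$
because both sides equal $\varphi(a_1,b_3)\varphi(a_3,b_1)\,a_2\otimes b_2$. When $a,b$ run through the generators $\vartheta_i,h_i$, equation (3) is exactly the list (1). So the homomorphism $\Phi_\sharp$ exists.

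By (1), the map $H\otimes H\to U$, $a\otimes b\mapsto a^+b^-$, is onto. Its composite with $\Phi_\sharp$ is $R$, which has the inverse $a\otimes b\mapsto\varphi(a_1,S^{-1}b_2)\,a_2\otimes b_1$, where $S$ is the antipode. So both maps are bijective. This proves (a), and shows that (3) holds in $U$.

### Step 2. A homomorphism $A\to A\otimes U$

Put $\Psi(a)=a_2\otimes(\tau a_3)^+a_1^-$. One application of (3) gives
$$\begin{aligned}\Psi(a)\Psi(b)&=\varphi(\tau b_3,a_2)\,a_3b_2\otimes(\tau a_4)^+\,a_1^-(\tau b_4)^+\,b_1^-\\ &=\varphi(\tau b_4,a_1)\,a_3b_2\otimes(\tau a_4)^+\,(\tau b_3)^+a_2^-\,b_1^-=\Psi(a*b).\end{aligned}$$

### Step 3. The character

**Lemma 3.** There is an algebra homomorphism $\eta:A\to\mathbb F$ with $\eta(\vartheta_i)=0$ and $\eta(h_i)=1$. It vanishes in all weights outside $(1+\tau)Q$, and $\eta(h_\mu)\in v^{\mathbb Z}$.

*Proof.* Give ${}'H$ the product $*$ defined by the same formula. Let $a\in{}'\mathbf f_\lambda h_\mu$ and $b\in{}'\mathbf f_{\lambda'}h_{\mu'}$. A term of $a*b$ in which $b_2$ has weight $\nu$ vanishes unless $a_1$ has weight $\tau\nu$. Therefore
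$$a*b\in v^{\mathbb Z}\,ab+\bigl(\text{terms of weights }\lambda+\lambda'-(1+\tau)\nu,\ \ 0\ne\nu\in Q_+\bigr).\tag{4}$$
There are no lower terms if $\lambda=0$ or $\lambda'=0$.

By induction on height, the *star words* $\vartheta_{i_1}*\dots*\vartheta_{i_n}*h_\mu$ form a basis of ${}'H$. Moreover, an element of weight $\lambda$ involves only star words with
$$\alpha_{i_1}+\dots+\alpha_{i_n}\in\lambda-(1+\tau)Q_+.\tag{5}$$

Since $h_\mu*\vartheta_i$ is a multiple of $\vartheta_i*h_\mu$, the star words with $n\ge1$ span an ideal. Since $h_\mu*h_\nu=v^{(\mu,\tau\nu)}h_{\mu+\nu}$, the quotient is the commutative Laurent polynomial ring in the $h_i$. Evaluation at $h_i=1$ defines $\eta$ on $({}'H,*)$. It satisfies $\eta(h_\mu)\in v^{\mathbb Z}$, and by (5) it vanishes in weights outside $(1+\tau)Q$.

It remains to show that $\eta$ kills $N=\ker({}'H\to H)$. This is a graded subspace and an ideal for both products. It is spanned by the elements $au_{ij}b$ with $a,b$ monomials. By (4) and induction on height, it is also spanned by the elements $a*u_{ij}*b$. So it suffices to show $\eta(u_{ij})=0$.

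This is automatic unless the weight $(1-c_{ij})\alpha_i+\alpha_j$ lies in $(1+\tau)Q$. In that case $\tau j\neq j$, because $\alpha_j$ has odd coefficient, and $\alpha_{\tau j}$ also has coefficient $1$. Thus $\tau j=i$ and $c_{ij}=0$, so $u_{ij}=\vartheta_j\vartheta_i-\vartheta_i\vartheta_j$. Now $\vartheta_i*\vartheta_j=\vartheta_i\vartheta_j+z_ih_j$, and hence
$$\eta(\vartheta_i\vartheta_j)=-z_i=-z_j=\eta(\vartheta_j\vartheta_i).\qquad\square$$

### Step 4. The isomorphism and its inverse

Let $\Phi=(\eta\otimes1)\Psi:A\to U$. This is an algebra homomorphism, given by
$$\Phi(a)=\eta(a_2)\,(\tau a_3)^+a_1^- .\tag{6}$$
It sends $\vartheta_i$ to $F_i+E_{\tau i}K_i'=B_i$ and $h_i$ to $\kappa_{\tau i}$. The star words span $A$, so the image is $U^\imath$.

By Step 1 we may define a linear map $\pi:U\to H$ by
$$\pi\bigl(x^+K_\nu\,y^-K'_\mu\bigr)=\varepsilon(x)\,\delta_{\nu,\tau\mu}\,\eta(h_\mu)^{-1}\,yh_\mu\qquad(x,y\in\mathbf f),\tag{7}$$
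where $\varepsilon$ is the counit.

Let $a\in\mathbf fh_\mu$, and consider a term of (6) in which $a_2$ and $a_3$ have weights $\beta,\beta'\in Q_+$. Then $a_3\in\mathbf fh_\mu$ and $a_1\in\mathbf fh_{\mu+\beta+\beta'}$. So $\pi$ kills this term unless $\beta=\beta'=0$. The remaining term comes from $a\otimes h_\mu\otimes h_\mu$, and $\pi$ sends it to $a$. Hence
$$\pi\circ\Phi=\mathrm{id}.\tag{8}$$
This proves (b). $\square$

## 3. Proof of Theorem 1(c) and (d)

### 3.1. The map $\chi$

Put $\chi(a)=\eta(a_2)\varphi(\tau a_3,a_1)$. It has the required values on $1,\vartheta_i,h_i$. By (6),
$$\Phi_\sharp\Phi(a)=\eta(a_2)\,R(\tau a_3\otimes a_1)=\xi_\chi(a).$$

For any linear form $\chi$, the elements $\xi_\chi(a*b)$ and $\xi_\chi(a)*\xi_\chi(b)$ both have the shape
$$\varphi(\tau b_4,a_1)\,G(a_3,b_2)\;\tau(a_4b_3)\otimes a_2b_1,$$
where $G(a,b)$ is the left side and the right side of (2), respectively. This expression determines $G$. Indeed, applying $\varepsilon\otimes\varepsilon$ gives $G$ composed with the operator $a\otimes b\mapsto\varphi(\tau b_2,a_1)\,a_2\otimes b_1$, which is invertible just as $R$ is.

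So $\xi_\chi$ is multiplicative if and only if $\chi$ is compatible. In particular, our $\chi$ is compatible. For uniqueness, (2) determines $\chi(h_i^{-1})$, and then $\chi$ on all words in the $\vartheta_i,h_i^{\pm1}$ by induction on length. This proves (c).

*Remark.* Equation (3), Step 2 and this equivalence hold in $D$ for any Hopf algebra with bijective antipode, any Hopf pairing and any Hopf endomorphism $\tau$. They therefore also give the two homomorphisms of Theorem A of [1].

### 3.2. Integral forms

Let $L\subset\mathbf f$ be the $\mathcal Z$-subalgebra generated by the $\vartheta_i$. Taking $\mathcal Z$-spans, put
$$H_{\mathcal Z}=\bigoplus_\mu Lh_\mu,\qquad D_{\mathcal Z}=H_{\mathcal Z}\otimes H_{\mathcal Z}\subset D,\qquad U_{\mathcal Z}=H_{\mathcal Z}^+H_{\mathcal Z}^-\subset U.$$
The algebra $H_{\mathcal Z}$ is stable under $\Delta$ and $\tau$, and $\varphi$ is $\mathcal Z$-valued on it. So $H_{\mathcal Z}$ and $D_{\mathcal Z}$ are closed under $*$.

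As in (4), the operator $R$ is triangular with respect to height, with powers of $v$ on the diagonal. It therefore maps $D_{\mathcal Z}$ onto itself. This says that
$$\Phi_\sharp(U_{\mathcal Z})=D_{\mathcal Z}.$$

By (4), the star words span $H_{\mathcal Z}$ over $\mathcal Z$, so $\eta(H_{\mathcal Z})\subset\mathcal Z$. Formulas (6) and (7) now give $\Phi(H_{\mathcal Z})\subset U_{\mathcal Z}$ and $\pi(U_{\mathcal Z})\subset H_{\mathcal Z}$. By (8),
$$\Phi(H_{\mathcal Z})=U^\imath\cap U_{\mathcal Z}.$$

The same triangularity applies to the subbialgebra $\widehat H=\bigoplus_{\mu\in Q_+}\mathbf fh_\mu$. It shows that $\Phi_\sharp(\widehat H^+\widehat H^-)=\widehat H\otimes\widehat H$, and that $(\widehat H,*)$ is generated by the $\vartheta_i,h_i$. Thus $\Phi(\widehat H)$ is the algebra generated by the $B_i,\kappa_i$. This proves (d) and completes the proof of Theorem 1. $\square$

### 3.3. Supplement: the dual lattice in finite type

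In finite type one may instead take $L$ to be the $\varphi$-dual of the $\mathcal Z$-algebra generated by the $(\vartheta_i/z_i)^{(n)}$. By duality, $H_{\mathcal Z}$ is again stable under multiplication, $\Delta$ and $\tau$.

Lusztig's integral PBW basis is orthogonal ([11], [12, §38.2]). So, for any reduced word for the longest element, $L$ has a basis of ordered monomials in the root vectors $\vartheta_\beta$, and $\varphi(L,L)\subset\mathcal Z$. Here $\vartheta_\beta^+=T_{i_1}\cdots T_{i_{n-1}}(E_{i_n})$, with $T_k$ as in §4. The argument of §3.2 therefore applies once we know that $\eta(H_{\mathcal Z})\subset\mathcal Z$.

We prove this by induction on height. By (4) and Lemma 3, it suffices to treat $\vartheta_\beta$ with $\beta=\nu+\tau\nu$.

Such a root lies in a $\tau$-stable component of the diagram, and we may take $\nu$ to be supported there. Since $\beta\notin2Q$, the involution $\tau$ is nontrivial on this component, which is thus simply laced. Rescale its form so that roots have square length $2$. Then $(\nu,\tau\nu)=1-(\nu,\nu)$ is odd, which forces some $c_{k,\tau k}$ to be odd. So the component has type $A_{2n}$.

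In type $A_m$ use the word $(s_1\cdots s_m)(s_1\cdots s_{m-1})\cdots s_1$. Each nonsimple root vector then has the form
$$z_k^{-1}\bigl(v_k^{1/2}\vartheta_kx-v_k^{-1/2}x\vartheta_k\bigr),\qquad x\in L.$$
The differences $\vartheta_k*x-\vartheta_kx$ and $x*\vartheta_k-x\vartheta_k$ lie in $z_kH_{\mathcal Z}$ and have smaller height. Since $\eta$ kills $\vartheta_k*x$ and $x*\vartheta_k$, we get $\eta(\vartheta_\beta)\in\mathcal Z$. $\square$

## 4. Proof of Theorem 2

We first recall the definitions, in the normalization of [1].

Let $\omega$ be the automorphism of $U$ exchanging $a^+$ and $a^-$. Let $\sigma$ be the anti-automorphism fixing $E_l,F_l$ and exchanging $K_l,K_l'$. Lusztig's symmetries $T''_{k,1}$, lifted to $U$ [10] and rescaled, are the automorphisms $T_k$ that commute with $\omega$ and satisfy
$$T_k(K_\mu)=K_{s_k\mu},\qquad T_k(E_k)=v_k^{-1}F_kK_k'^{-1},$$
$$T_k(E_l)=z_k^{c_{kl}}\sum_{m+n=-c_{kl}}(-1)^nv_k^{-n-c_{kl}/2}E_k^{(m)}E_lE_k^{(n)}\qquad(l\ne k).$$
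They satisfy the braid relations, and $\sigma T_k\sigma=T_k^{-1}$. If $w\alpha_l\in Q_+$, then $T_w(E_l)\in\mathbf f^+$; if $w\alpha_l=\alpha_m$, then $T_w(E_l)=E_m$. See [12, Chapters 37–40].

Let $J=\{i,\tau i\}$, and let $r=r_i$ be the longest element of the finite group $\langle s_i,s_{\tau i}\rangle$. Put $\mathscr T=\psi^{-1}T_r\psi$, where $\psi$ fixes each $F_l$ and multiplies $E_l,K_l,K_l'$ by $v^{-(\alpha_l,\alpha_{\tau l})/4}$. (The map $\mathscr T$ is defined over $\mathbb F$; see (11).)

The rank one quasi $K$-matrix [14, Theorem 3.6] is the unique sum $\Upsilon=\sum_\nu\Upsilon^\nu$, over $\tau$-invariant $\nu\in Q_+$ supported on $J$, such that
$$\Upsilon^\nu\in\mathbf f_\nu^+,\qquad \Upsilon^0=1,\qquad B_k\Upsilon=\Upsilon\,\sigma(B_k)\quad(k\in J).$$
It is invertible in the algebra of formal sums of weight vectors of $U$ supported on finitely many translates of $Q_+$. So
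$$t(u)=\Upsilon\,\mathscr T^{-1}(u)\,\Upsilon^{-1}$$
is an injective homomorphism from $U$ to that algebra. By definition, $\mathbf T_i$ is the automorphism of $U^\imath$ whose inverse is $t|_{U^\imath}$. Its existence is due to [14, 16] and is reproved in §5.

*Proof of Theorem 2.* Grade $U$ by $\deg E_l=1$ and $\deg F_l=-1$ for $l\notin J$, with all other generators in degree $0$. The map $t$ preserves degrees, and by (7) the map $\pi$ kills positive degrees.

Since $T_r$ commutes with $\omega$, we have $\mathscr T(F_j)=y^-$. Since $j\notin J$, the element $F_j$ commutes with $\Upsilon$. Hence
$$t(y^-)=F_j.\tag{9}$$
It follows that $t\bigl(\mathbf T_i(B_j)-y^-\bigr)=B_j-F_j$, which has degree $1$. As $t$ is injective, $\mathbf T_i(B_j)-y^-$ has degree $1$. By (8),
$$\Phi^{-1}\bigl(\mathbf T_i(B_j)\bigr)=\pi\bigl(\mathbf T_i(B_j)\bigr)=\pi(y^-)=y.\qquad\square$$

## 5. The existence of $\mathbf T_i$

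This section shows that no case-by-case computation is concealed in the definition of $\mathbf T_i$.

**Proposition 4.** $t(U^\imath)=U^\imath$.

We use two more standard facts about $\mathbf f$.

* The pairing $\varphi$ is nondegenerate on each $\mathbf f_\nu$ [12, 33.1.3].
* If $x\in\mathbf f$ and $T_k^{-1}(x^+)\in\mathbf f^+$, then $x_1\varphi(x_2,\vartheta_k)=0$ [12, 38.1.6].

*Proof.* Let $\mathcal B$ be the algebra generated by the $B_k$ with $k\in J$ and all the $\kappa_l^{\pm1}$. Below, $j$ is any index outside $J$, and $y$ is as in Theorem 2.

**(i) An auxiliary automorphism.** For $\lambda=\sum_l\lambda_l\alpha_l$, put
$$n(\lambda)=\tfrac12\Bigl((\lambda,\tau\lambda)-\sum_l\lambda_l(\alpha_l,\alpha_{\tau l})\Bigr).$$
Then $n(\lambda+\lambda')=n(\lambda)+n(\lambda')+(\tau\lambda,\lambda')$. So the rule $u\mapsto v^{-n(\lambda)}uK'_{\tau\lambda}$, for $u$ of weight $\lambda$, is an automorphism of $U$. Precomposing it with $\omega\tau$ gives an automorphism $\gamma$ with
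$$\gamma(F_l)=E_{\tau l}K_l',\quad\gamma(E_l)=K_l'^{-1}F_{\tau l},\quad\gamma(K_l)=K'_{\tau l},\quad\gamma(K_l')=K_{\tau l}.\tag{10}$$
In particular, $B_l=F_l+\gamma(F_l)$ and $\gamma(\kappa_l)=\kappa_l$.

Put $q=v^{(\alpha_i,\alpha_{\tau i})/4}$ and $M=\operatorname{ht}(r\alpha_j-\alpha_j)$. For $k\in J$, write $r\alpha_k=-\alpha_{\bar k}$. Then $T_r(E_k)=T_{\bar k}T_{s_{\bar k}r}(E_k)=T_{\bar k}(E_{\bar k})$. Therefore
$$\begin{gathered}\mathscr T(E_k)=q^{-2}v_i^{-1}F_{\bar k}K_{\bar k}'^{-1},\qquad\mathscr T(F_k)=v_i^{-1}E_{\bar k}K_{\bar k}^{-1},\\ \mathscr T(E_j)=q^My^+,\qquad\mathscr T(F_j)=y^-,\qquad\mathscr T(K_\mu)=q^{\operatorname{ht}(r\mu-\mu)}K_{r\mu},\end{gathered}\tag{11}$$
and likewise for $K'_\mu$. If $c_{i,\tau i}=-1$, these heights are even, so all the scalars lie in $\mathbb F$.

Since $r$ commutes with $\tau$ and preserves the form, $v^{-n(r\alpha_{\tau j})}=q^{2M}$. Also $T_r$ commutes with $\tau$. Thus
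$$\gamma\mathscr T(F_j)=q^{2M}(\tau y)^+K'_{r\alpha_j}=\mathscr T\gamma(F_j).\tag{12}$$

**(ii) The map $t$ on $\mathcal B$ and on $\gamma(F_j)$.** For $k\in J$ and $m=\tau\bar k$, substitution of (10) and (11) gives
$$\mathscr T\sigma(B_k)=v_i^{-1}B_m\kappa_{\tau m}^{-1},\qquad\mathscr T(B_k)=\gamma\bigl(v_i^{-1}B_m\kappa_{\tau m}^{-1}\bigr).$$
The first identity shows that $t(v_i^{-1}B_m\kappa_{\tau m}^{-1})=B_k$. Moreover, $\mathscr T$ and $\sigma$ permute, up to scalars, the monomials $K_\mu K'_{\tau\mu}$, and these commute with $\Upsilon$. Hence
$$\mathscr T\sigma(\mathcal B)=\mathcal B,\qquad t(\mathcal B)=\mathcal B,\qquad t|_{\mathcal B}=\mathscr T^{-1}\gamma|_{\mathcal B}.\tag{13}$$

By (11), $\mathscr T(\Upsilon^\nu)$ lies in $\mathbf f_\beta^-K'_{-\beta}$, where $\beta=-r\nu$ is $\tau$-invariant and supported on $J$. Such elements commute with $E_{\tau j}K_j'$, because $(\beta,\alpha_j)=(\beta,\alpha_{\tau j})$. So
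$$t(\gamma F_j)=\mathscr T^{-1}\gamma(F_j).\tag{14}$$

**(iii) The element $w=\Phi(y)$.** The weight of $y$ is $\alpha_j$ plus a weight supported on $J$. By (5), $y$ is a combination of star words that contain $\vartheta_j$ once and no other $\vartheta_l$ with $l\notin J$. So
$$w=\sum aB_jb,$$
a finite sum over pairs $a,b\in\mathcal B$. We claim that
$$\sum aF_jb=y^-=\mathscr T(F_j).\tag{15}$$

For $k\in J$ we have $T_k^{-1}(y^+)=T_{s_kr}(E_j)\in\mathbf f^+$, so $y_1\varphi(y_2,\vartheta_k)=0$. It follows that
$$y_1\varphi(y_2,x\vartheta_k)=y_1\varphi(y_2,x)\varphi(y_3,\vartheta_k)=0\qquad(x\in\mathbf f).$$
By nondegeneracy, $\Delta y$ has no component whose second factor has nonzero weight supported on $J$. So the only term of $\Delta y$ with $\vartheta_j$ in the first factor is $y\otimes1$. By (6), the part of $w$ of degree $-1$ is therefore $y^-$. This is (15).

**(iv) The two inclusions.** By (15), $w=y^-+\sum a\,\gamma(F_j)\,b$. Using (9) and (12)–(15), we obtain
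$$t(w)=F_j+\mathscr T^{-1}\gamma\Bigl(\sum aF_jb\Bigr)=F_j+\mathscr T^{-1}\gamma\mathscr T(F_j)=B_j.$$
Together with (13), this gives $U^\imath\subset t(U^\imath)$.

For the converse, apply the anti-automorphism $\mathscr T\sigma$ to (15). Since $\mathscr T\sigma\mathscr T=\sigma$, we get
$$\sum b'y^-a'=F_j,\qquad a'=\mathscr T\sigma(a),\quad b'=\mathscr T\sigma(b),$$
and $a',b'\in\mathcal B$ by (13). So the element $B_j-\sum b'wa'$ of $U^\imath$ has degree $1$, and $\pi$ kills it. By (8) it is zero. Therefore
$$t(B_j)=\sum t(b')\,B_j\,t(a')\in U^\imath,$$
and $t(U^\imath)\subset U^\imath$. $\square$
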